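\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Orthonormal maximal estimates in the plane]
{The exponent $1/3$ in Carleson's problem for orthonormal systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, maximal estimates, orthonormal systems,
Frostman measures, Schatten classes}
\subjclass[2020]{35Q41 (primary); 42B25, 42B37, 47B10}

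\begin{abstract}
We study almost everywhere convergence of the density of infinitely many
free fermions in $\R^2$. We prove that there is $\beta_0>1$ such that, for
every $s>1/3$, the Schr\"odinger maximal estimate holds for orthonormal
families in $H^s(\R^2)$ with coefficients in $\ell^{\beta_0}$. Since
$s\ge1/3$ is necessary for one function, the critical regularity is exactly
$1/3$ for $1\le\beta\le\beta_0$. The result follows from a Schatten class
estimate over two-dimensional Frostman measures in space-time. The proof
combines a broad--narrow inequality whose broad term is bounded in a
Schatten norm, a hairbrush argument, and a high--low argument for operators.
We do not determine the largest $\beta_0$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $e^{it\Delta}f$ denote the solution of
\[
 i\partial_tu+\Delta u=0,\qquad u(x,0)=f(x),\qquad (x,t)\in\R^d\times\R.
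\]
Given an orthonormal family $(f_j)$ in $H^s(\R^d)$ and numbers $n_j\ge0$, put
\[
 \rho(t,x)=\sum_jn_j|e^{it\Delta}f_j(x)|^2 .
\]
This is the density of a system of noninteracting fermions. An estimate for
one solution bounds $\rho$ in terms of $\|n\|_{\ell^1}$. One wants to use
orthogonality to replace $\ell^1$ by $\ell^\beta$ with $\beta>1$.

For Strichartz norms this question goes back to Frank, Lewin, Lieb and
Seiringer \cite{FLLS} and to Frank and Sabin \cite{FS}. The optimal exponents
for the Schr\"odinger equation are now known; see \cite{GHT} and its
references. Feng, Lee and Lee \cite{FLL} obtained such estimates with time
integrated against a Frostman measure. In these results $\rho$ is measured
on whole time slices. Here we sample $\rho$ on fractal subsets of
space-time. The main example is the graph of a measurable function $t(x)$,
which leads to Carleson's convergence problem.

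\subsection{Maximal estimates for orthonormal families}
Carleson asked for which $s$ one has $e^{it\Delta}f\to f$ almost everywhere
for all $f\in H^s$. For $d=1$ the answer is $s\ge1/4$ \cite{Car,DK}.
Bourgain \cite{Bou} showed that $s\ge\frac d{2(d+1)}$ is necessary, and
Du--Guth--Li \cite{DGL} ($d=2$) and Du--Zhang \cite{DZ} ($d\ge3$) showed
that the strict inequality suffices. The planar endpoint for one function
has been announced in \cite{OAI}. We shall use the following form of the
theorem of \cite{DGL}:
\begin{equation}\label{dgl}
 \Big\|\sup_{0\le t\le1}|e^{it\Delta}f|\Big\|_{L^3(B(0,1))}
 \lesssim\|f\|_{H^s(\R^2)},\qquad s>1/3.
\end{equation}

Bez, Lee and Nakamura \cite{BLN} introduced the problem for densities, which
is governed by the estimate
\begin{equation}\label{max}
 \Big\|\sup_{0\le t\le1}\rho(t,\cdot)\Big\|_{L^q(B(0,1))}
 \lesssim\|n\|_{\ell^\beta}.
\end{equation}
They found that for $d=1$ convergence holds at Carleson's exponent $s=1/4$
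for all $\beta<2$. Bez, Kinoshita and Shiraki \cite{BKS} treated higher
dimensions for $s\ge d/4$. For $d=2$ and $q=\beta\in[1,2]$, Jeong, Ko and
Shiraki \cite{JKS} show that
\begin{equation}\label{known}
 s>\frac23-\frac1{3\beta}\ \text{ is sufficient},\qquad
 s\ge\max\Big\{\frac13,\frac34-\frac1{2\beta}\Big\}\ \text{ is necessary}.
\end{equation}
The sufficient range of $\beta$ shrinks to $\beta=1$ as $s\downarrow1/3$.
This leaves open whether orthogonality gives any gain at the Du--Guth--Li
exponent. Our main theorem shows that it does.

\begin{thm}[The maximal estimate]\label{thm-max}
There is an absolute constant $\beta_0>1$ with the following property. Let
$d=2$, $s>1/3$ and $1\le\beta\le\beta_0$. Then \eqref{max} holds with
$q=6/5$ for all orthonormal families in $H^s(\R^2)$. Moreover, if
$n\in\ell^\beta$, then $\rho(\cdot,x)$ is continuous on $[0,1]$ for almost
every $x$.
\end{thm}

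By Bourgain's example both conclusions fail for $s<1/3$. Thus the necessary
condition in \eqref{known} is sharp, up to the endpoint, for
$1\le\beta\le\min\{\beta_0,6/5\}$.

\subsection{Estimates over fractal subsets of space-time}
For $f\in L^2(\R^d)$ with bounded support let
\[
 Ef(x,t)=\int e^{i(x\cdot\xi-t|\xi|^2)}f(\xi)\,d\xi .
\]
Let $\mu$ be a positive measure on $B(0,R)\subset\R^3$, $R\ge1$, with
\begin{equation}\label{frost}
 \mu(B(z,r))\le r^2\qquad(z\in\R^3,\ r\ge1).
\end{equation}
Write $\lambda_1(\mu)\ge\lambda_2(\mu)\ge\cdots$ for the eigenvalues of the
quadratic form $\int|Ef|^2d\mu$ on $L^2([-2,2]^2)$. The fractal restriction
theorem of \cite{DZ} states that
\begin{equation}\label{dz}
 \lambda_1(\mu)\le C_\eps R^{2/3+\eps},
\end{equation}
and the exponent is sharp. We prove that only few eigenvalues can be near
this bound.

\begin{thm}[Decay of the eigenvalues]\label{thm-eig}
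There is an absolute constant $c_0>0$ such that, under \eqref{frost},
\[
 \lambda_m(\mu)\le C_\eps R^{2/3+\eps}m^{-c_0}\qquad(m\ge1,\ \eps>0).
\]
Hence $\int\sum_jn_j|Eg_j|^2d\mu\le C_\eps R^{2/3+\eps}\|n\|_{\ell^\beta}$
for orthonormal $(g_j)$ in $L^2([-2,2]^2)$ whenever $\beta'>1/c_0$.
\end{thm}

\begin{rem}\label{rem-scope}
The constants $c_0$ and $\beta_0$ can be computed from the proof, but $c_0$
and $\beta_0-1$ come out very small. In view of \eqref{known} one expects
$\beta_0=6/5$. We do not prove this, and we treat neither $s=1/3$ nor
$d\ge3$.
\end{rem}

The proof has three parts. The broad--narrow method of Bourgain and Guth
\cite{BG} bounds the broad term by the multilinear restriction theorem
\cite{BCT}. This controls an operator norm and says nothing about
multiplicities. The main new step, Proposition~\ref{prop-bn}, bounds the
broad term in a Schatten norm. Like Guth's proof of the multilinear Kakeya
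inequality \cite{Guth}, it passes through many scales with a flat geometry
at each. The Loomis--Whitney inequality is replaced by an estimate for words
of three noncommuting operators. This was suggested by the use of recovery
maps in quantum information theory \cite{FR}, although we need no result
from there. We iterate the narrow term as in \cite{DZ}. Next, a version of
Wolff's hairbrush argument \cite{Wol} confines the remaining frequencies to
a few strips. Finally, inside the strips we count eigenvalues by an operator
form of the high--low method of Guth, Maldague and Wang \cite{GMW}.

\subsection*{Organization}
Section~\ref{sec-pre} fixes notation and recalls weighted decoupling.
Section~\ref{sec-bn} proves the broad--narrow inequality.
Sections~\ref{sec-strip} and \ref{sec-one} treat frequencies in strips and
the problem in one space dimension. Theorem~\ref{thm-eig} is proved in
Section~\ref{sec-proof} and Theorem~\ref{thm-max} in Section~\ref{sec-dens}.

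\section{Preliminaries}\label{sec-pre}

\subsection{Conventions}
We write $\Sc^p$ for the Schatten classes and $w(X)=\int_Xw$. Fix a small
$\eps$ with $1/\eps\in\mathbb N$, then a much smaller $\delta$ with
$1/(2\delta)\in\mathbb N$, and put $K=R^\delta$. After multiplying $R$ by a
bounded factor we may assume that $R$ is large and $K^{\eps^3}$ is a power
of two. The \emph{levels} are the numbers $L=1,K,K^2,\dots,R^{1/2}$.

Exponents denoted by $C$ are absolute. In $K^{O(1)}$ the exponent may depend
on $\eps$ but not on $\delta$, so that $K^{O(1)}\le R^\eps$. Constants in
$\lesssim$ may depend on $\eps,\delta$, and $X\lessapprox Y$ means
$X\le R^{o(1)}Y$. We suppress Schwartz tails in the usual way. Tubes and
averaging sets may be dilated by factors $R^{o(1)}$, and operators of norm
$O(R^{-M})$, with $M$ as large as we like, are called negligible and are
dropped. This is harmless because the depth of each iteration over scales
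depends only on $\eps,\delta$.

We often use the following consequence of the Cauchy--Schwarz inequality.
If a positive operator has a block decomposition with at most $m$ nonzero
blocks in each row, then it is at most $m$ times its block diagonal part.

\subsection{Wave packets and boxes}
Let $d\in\{1,2\}$; for $d=1$ a square means an interval. The centre of a
square $\sigma$ is $\xi_\sigma$. We use the standard wave packet expansion
$f=\sum_{T\in\T}c_Tf_T$. Here $T$ is indexed by a dyadic square $\theta$ of
side $R^{-1/2}$ and a point $y$ in a lattice of spacing $\sim R^{1/2}$. The
function $f_T$ is supported in $2\theta$, and for $|t|\lessapprox R$ the wave
$Ef_T$ is concentrated on the tube $|x-y-2t\xi_\theta|\lessapprox R^{1/2}$.
The maps $f\mapsto c$ and $c\mapsto\sum c_Tf_T$ are bounded between $L^2$
and $\ell^2(\T)$. We may therefore work on $\ell^2(\T)$ and write $Ec$. Only
the finitely many packets with $|y|\lessapprox R$ matter.

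A \emph{box} $b$ of level $L$ consists of the packets for which $\theta$
lies in a given dyadic square $\tau=\tau(b)$ of side $1/L$ and $y$ lies in a
given dyadic square of side $R/L$. We also write $b$ for the tube of width
$R^{1+o(1)}/L$ and length $R^{1+o(1)}$ that contains them, and $c_b$ for the
restriction of $c$ to $b$. Boxes of different levels are nested.

Suppose that for some levels $L$ we are given subspaces
$V_L=\bigoplus_bV_b$ with $V_b\subset\ell^2(b)$, where $b$ runs over the
boxes of level $L$. Let $\Pi_L$ be the projection onto
\begin{equation}\label{nest}
 \sum_{L'\ge L}V_{L'}\ominus\sum_{L'>L}V_{L'} .
\end{equation}
Both sums split along the boxes of level $L$. Hence the range of $\Pi_L$ has
an orthonormal basis of at most $\dim V_L$ vectors, each supported in one
such box. The range of $I-\sum_L\Pi_L$ is orthogonal to every $V_L$.

\subsection{Weighted decoupling}
For a square $\sigma$ of side $1/L$ and $u\ge0$, let $u_\sigma(z)$ be the
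average of $u$ over
\[
 z+\{(x,t):|x-2t\xi_\sigma|\le L,\ |t|\le L^2\}.
\]
Then $(u_{\sigma})_{\sigma'}\lessapprox u_{\sigma'}$ for
$\sigma'\subset\sigma$. The next lemma is a form of the weighted estimate of
Carbery, Iliopoulou and Wang \cite{CIW}.

\begin{lem}\label{lem-dec}
Let $1\le L\le R$, let $\sigma$ run over dyadic squares of side $1/L$, and
let $f_\sigma$ be supported in $3\sigma$. If $d=2$, assume that these squares
lie within $O(1/L)$ of one line. For $0\le u\lessapprox1$ supported in a ball
of radius $R^C$,
\[
 \int u^{2/3}\Big|\sum_\sigma Ef_\sigma\Big|^2
 \lessapprox\sum_\sigma\int u_\sigma^{2/3}|Ef_\sigma|^2 .
\]
\end{lem}

\begin{proof}
First let $F$ be a function on $\R^2$ with Fourier support within $O(L^{-2})$
of the parabola. Localize to a disc of radius $L^2$ and write $F=\sum F_T$,
with $L\times L^2$ tubes $T$. The refined decoupling theorem
\cite[Theorem~4.2]{GIOW} says the following. If the $\|F_T\|_6$ are
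comparable and $Y$ is a union of $L$-squares, each meeting at most $m$
tubes, then $\|F\|_{L^6(Y)}\lessapprox m^{1/3}(\sum\|F_T\|_6^6)^{1/6}$.
By dyadic decomposition we may assume that there are $N$ packets, all with
amplitude $\sim1$ and $u(T)\sim\lambda|T|$, and that each square of $Y$ meets
$\sim m$ tubes. Then $u(Y)\lessapprox\lambda N|T|/m$, and H\"older's
inequality gives
\[
 \int_Yu^{2/3}|F|^2\lessapprox(\lambda N|T|/m)^{2/3}m^{2/3}(N|T|)^{1/3}
 =\lambda^{2/3}N|T| .
\]
This is the claim for $F$, and it covers $d=1$. For $d=2$, a rotation and a
Galilean transformation turn the line into $\xi_1=0$. Apply the planar
estimate for each fixed $x_1$. Since $|Ef_\sigma|$ is locally constant at
scale $L$ in $x_1$, the resulting weight may be averaged in $x_1$, and
concavity of $u\mapsto u^{2/3}$ finishes the proof.
\end{proof}

\section{A broad--narrow inequality in Schatten classes}\label{sec-bn}

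In this section $d=2$.

\begin{prop}\label{prop-bn}
Let $0\le u\lessapprox1$ be supported in $B(0,R^2)$, and let $\tau$ run over
the dyadic squares of side $1/K$ in $[0,1]^2$. There is an operator $Z$ on
$\bigoplus_\tau L^2(2\tau)$ with
$\|Z\|_{\Sc^6}^6\le R^{C\eps}\|u\|_{L^2}^2$ such that, for all $f=(f_\tau)$,
\[
 \int u^{2/3}\Big|\sum_\tau Ef_\tau\Big|^2
 \le K^{C\eps}\sum_\tau\int u_\tau^{2/3}|Ef_\tau|^2+\|Zf\|^2 .
\]
\end{prop}

The proof uses the parameters
\[
 H=K^\eps,\qquad \kappa=H^\eps,\qquad \Gamma=\kappa^\eps,\qquad
 \kappa^k=K/H .
\]

\subsection{A counting lemma}
For an operator $G$ on $\bigoplus_Q\cK_Q$ we write $G(Q,Q')$ for its blocks.

\begin{lem}\label{lem-count}
Let $\cK=\bigoplus_{Q\in\{1,\dots,H\}^3}\cK_Q$ be finite dimensional. For
$\tau$ in a finite set let $\omega_\tau\in\R^2$ be bounded, and let
$0\le G_\tau\le D_\tau\le\alpha$ be operators on $\cK$, with $D_\tau$ block
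diagonal. Assume the following.
\begin{enumerate}
\item $G_\tau(Q,Q')=0$ unless $Q-Q'$ lies within $O(1)$ of
$\R(\omega_\tau,1)$, and $G_\tau(Q,Q)\le2\ell^{-1}D_\tau(Q,Q)$.
\item $\sum_\tau D_\tau\le\zeta$, and the sum over those $\tau$ for which
$\omega_\tau$ is within $1/\kappa$ of any given line is at most
$\zeta/\Gamma$.
\end{enumerate}
There is an absolute $C_1$ such that every projection $\Theta$ with
\begin{equation}\label{dense}
 \sum_\tau\|\Theta G_\tau\Theta\|_{\Sc^2}^2\ge
 \Gamma^{-1/4}\alpha\zeta\rank\Theta
\end{equation}
satisfies $\rank\Theta\le\kappa^{C_1}\ell^{-3}\dim\cK$.
\end{lem}

\begin{proof}
The map $\Phi(X)=\sum G_\tau XG_\tau$ preserves positivity, and it is a
positive semidefinite operator on $\Sc^2$. By Jensen's inequality for its
spectral measure and \eqref{dense},
\begin{equation}\label{words}
\begin{split}
 \sum_{\tau_1,\tau_2,\tau_3}
 \|\Theta G_{\tau_1}G_{\tau_2}G_{\tau_3}\|_{\Sc^2}^2
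 &=\Tr\Theta\Phi^3(I)\ge\Tr\Theta\Phi^3(\Theta)\\
 &\ge\Gamma^{-3/4}(\alpha\zeta)^3\rank\Theta .
\end{split}
\end{equation}
Call a triple degenerate if $|\omega_{\tau_1}-\omega_{\tau_2}|\le1/\kappa$,
or if $\omega_{\tau_3}$ is within $1/\kappa$ of the line through the first
two points. Use $G_\tau^2\le\alpha D_\tau$ and sum in the order
$\tau_3,\tau_2,\tau_1$. By (2), the degenerate triples contribute at most
$2\Gamma^{-1}(\alpha\zeta)^3\rank\Theta$, which is less than half of the
last quantity in \eqref{words}.

For any other triple the three directions have determinant at least
$\kappa^{-2}$ in absolute value. Given $Q_0,Q_3$, there are then at most
$\kappa^C$ pairs $Q,Q'$ for which
$G_{\tau_1}(Q_0,Q)G_{\tau_2}(Q,Q')G_{\tau_3}(Q',Q_3)\ne0$. Hence
\[
 \|G_{\tau_1}G_{\tau_2}G_{\tau_3}\|_{\Sc^2}^2\le\kappa^C\sum_{Q_0,Q,Q',Q_3}
 \|G_{\tau_1}(Q_0,Q)G_{\tau_2}(Q,Q')G_{\tau_3}(Q',Q_3)\|_{\Sc^2}^2 .
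\]
We sum the right side over all triples. By (1),
\[
 \sum_\tau\sum_{Q_0}G_\tau(Q,Q_0)G_\tau(Q_0,Q)=\sum_\tau G_\tau^2(Q,Q)
 \le2\alpha\zeta/\ell .
\]
Use this for $\tau_1$ and $\tau_3$, and use its trace for $\tau_2$. The total
is at most $\kappa^C(2\alpha\zeta/\ell)^3\dim\cK$. Comparison with
\eqref{words} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-bn}}
\emph{Step 1: a tree of norms.}
Cover the support of $u$ by disjoint cubes $q$ of side $K^2$. Let
$\chi_\tau$ be a bump function equal to one on $2\tau$ and supported in
$3\tau$. For a dyadic square $\sigma$ of side $\kappa^{-i}$ with
$0\le i\le k$, or of side $1/K$, let $\cK_{q,\sigma}$ be the space
$\bigoplus_{\tau\subset\sigma}L^2(\R^2)$ with the norm
\[
 \|f\|_{q,\sigma}^2=\int(u\one_q)_\sigma^{2/3}
 \Big|\sum_{\tau\subset\sigma}E(\chi_\tau f_\tau)\Big|^2
 +R^{-M}\sum_{\tau\subset\sigma}\|f_\tau\|_2^2 .
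\]
For the unit square we omit the averaging. The last term absorbs the
negligible errors in Lemma~\ref{lem-dec}. Put
$\cK_\sigma=\bigoplus_q\cK_{q,\sigma}$. Let
$\iota_\sigma:\bigoplus_{\tau\subset\sigma}\cK_\tau\to\cK_\sigma$ be the
identity map, let $A_\tau:L^2\to\cK_\tau$ be the diagonal embedding, and
let $A=\bigoplus A_\tau$. We have the following facts.
\begin{enumerate}
\item[(a)] $\|\iota_\sigma\|\le K^{O(1)}$, and $\|\iota_\sigma\|\le H^C$ if
$i=k$, by the Cauchy--Schwarz inequality.
\item[(b)] Let $\sigma_0$ have side $\kappa^{-i}$ with $i<k$, and let
$\sigma$ run over its subsquares of side $\kappa^{-i-1}$. Write
$\iota_{\sigma_0}=a\iota$, where $\iota=\bigoplus\iota_\sigma$. Call a set of
such $\sigma$ \emph{narrow} if it lies within $O(\kappa^{-i-1})$ of a line.
Then the restriction of $a$ to any narrow set has norm $\lessapprox1$. This
is Lemma~\ref{lem-dec} after parabolic rescaling.
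\item[(c)] By nonstationary phase,
$\|\one_qA_\tau A_\tau^*\one_{q'}\|\lesssim R^{-M}$ unless the difference
$(x,t)$ of the centres of $q,q'$ satisfies
$|x-2t\xi_\tau|\lesssim|t|/K+K^3$.
\end{enumerate}
Since $\|Af\|^2\lessapprox\sum\int u_\tau^{2/3}|Ef_\tau|^2$, it suffices to
write $\iota_{[0,1]^2}A=YA+Z$ with $\|Y\|\le K^{C\eps}$. Whenever we
decompose according to singular values, we discard those whose square is
below $R^{-M/2}$. The error is negligible, and the interactions excluded in
(c) are then small compared with what remains.

\emph{Step 2: the inductive claim.}
A \emph{truncation} in $\sigma_0$ is an operator
$S=\bigoplus_{\tau\subset\sigma_0}M_\tau A_\tau$, where the $M_\tau$ are
contractions of polynomially bounded rank that are block diagonal for one
partition $\mathcal P$ of the cubes $q$. We require that, for some $r$ with
$K^3\le r\le K^{O(1)}R^2$, the members of $\mathcal P$ have diameter at most
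$r$ and each ball of radius $r$ meets $K^{O(1)}$ of them. Put
\[
 |S|=r^{-C_1\eps}\sum_\tau\sum_{p\in\mathcal P}\|\one_pS_\tau\|_{\Sc^6}^6 .
\]
Discarding the small singular values of each $\one_qA_\tau$ turns $A$ into a
truncation with $r=K^3$. Bounding $\Sc^6$ norms by $\Sc^2$ norms gives
$|S|\le K^{O(1)}\sum_qu(q)^2\le K^{O(1)}\|u\|_2^2$. Since
$\Gamma^k\le K^\eps$, the proposition follows from this claim: if
$\sigma_0$ has side $\kappa^{-i}$ and $S$ is a truncation in $\sigma_0$, then
\begin{equation}\label{claim}
 \iota_{\sigma_0}S=YA+Z,\qquad \|Y\|\lessapprox\Gamma^{k-i}H^C,\qquad
 \|Z\|_{\Sc^6}^6\le K^{O(1)}R^{C\eps}|S| .
\end{equation}
For $i=k$ this holds with $Z=0$ by (a). Let $i<k$ and assume the claim for
$i+1$. We normalize $a$ to have norm at most one on narrow sets.

\emph{Step 3: cells and pieces.}
Use the coordinates $(x-2t\xi_{\sigma_0},\kappa^{-i}t)$, and in them take
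nested grids of cubes of side $rH^j$, $j\ge0$, ending with a single cube.
Choose a point in each member of $\mathcal P$. A \emph{cell} of generation
$j$ is the union of the members whose points lie in one cube of side $rH^j$.
Put $\omega_\tau=2\kappa^i(\xi_\tau-\xi_{\sigma_0})$. Inside a cell of
generation $j+1$, group the cells of generation $j$ into \emph{columns} of
$O(H)$ cells in the direction $(\omega_\tau,1)$. Since $\kappa^i/K\le1/H$,
property (c) shows that under $A_\tau A_\tau^*$ each column interacts with
$O(1)$ others.

A \emph{piece} of generation $j$ is an operator $X=a'\iota S'$ with the
following structure. The operator $S'_\tau$ is $S_\tau$ multiplied on the
left by a contraction, and $S'_\tau=P_\tau S'_\tau$ for a projection
$P_\tau$. The operator $a'$ has norm at most one on narrow sets, and
$a'=a'\Pi$ for a projection $\Pi=\bigoplus\Pi_\sigma$. The contractions,
$P_\tau$, $a'$ and $\Pi$ are block diagonal for the cells $Q$ of generation
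$j$. With $P=\bigoplus P_\tau$, a piece carries bounds
\begin{gather*}
 \rank a'\le N,\qquad \|\one_QS'_\tau\|^2\le h,\\
 \|a'\iota P_\tau\|^2\le\alpha,\qquad \|a'\iota P\|^2\le\zeta,\qquad
 \|\Pi\iota P\|^2\le\nu .
\end{gather*}
We always lower $\zeta$ so that $\zeta\le\min\{K^2\alpha,\kappa^2\nu\}$.

Sort the singular values of the $\one_QS_\tau$, for $Q$ of generation $0$,
dyadically. In each class multiply $a$ on the left by the projection onto
the range of $a\iota P$. This writes $a\iota S$ as a sum of $O(\log R)$
pieces of generation $0$ with
\[
 Nh^3\le K^{O(1)}r^{C_1\eps}|S|,\qquad \alpha,\zeta,\nu\le K^{O(1)} .
\]

\emph{Step 4: three rules.} We apply to each piece the first rule that fits.

\emph{Rule 1.} If $\zeta\le1$, then $X=YA$ with $\|Y\|\le1$. If there is only
one cell, then $\|X\|_{\Sc^6}^6\le N(\zeta h)^3$. In both cases we stop.

\emph{Rule 2: $\zeta<\Gamma\nu$.} Write $\Pi=\Pi^++\Pi^-$, where $\Pi^+$ is
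the spectral projection of $\Pi\iota P\iota^*\Pi$ for eigenvalues above
$\nu/\Gamma$. We have $\Pi^\pm\iota P=\Pi\iota P\widetilde\Pi^\pm$ with
projections $\widetilde\Pi^\pm$, so $\|a'\Pi^\pm\iota P\|^2\le\zeta$. Thus
$a'\Pi^-\iota S'$ is a piece in which $\nu$ is replaced by $\nu/\Gamma$; we
reset $\alpha$ to $\zeta$. For the other term, $Y_1=a'\Pi^+$ satisfies
$\|Y_1\|^2\le\zeta\Gamma/\nu\le\Gamma^2$. Multiply $S'_\tau$ by the
projection onto the range of $(Y_1\iota P_\tau)^*$, which has rank at most
$N$. This gives a truncation $S_1$, at a scale between $rH^j$ and $KrH^j$,
such that
\[
 Y_1\iota S'=Y_1\iota S_1,\qquad
 |S_1|\le K^2(rH^j)^{-C_1\eps}Nh^3 .
\]
To this term we apply \eqref{claim} in each subsquare $\sigma$, and stop.

\emph{Rule 3: $\zeta\ge\Gamma\nu$.} We pass to generation $j+1$. Let $C_\tau$
be the block diagonal part of $S'_\tau S'^*_\tau$ for the columns. Split
$P_\tau$ into the spectral projections $P'_\tau$ of $C_\tau$ for the intervals
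$[0,h]$ and $(\ell h/2,\ell h]$, $\ell=2,4,\dots,O(H)$; put $\ell=1$ for the
first. Fix $\ell$. The projection $P'_\tau$ is block diagonal for the columns,
\[
 P'_\tau(Q,Q)\le2\ell^{-1}P_\tau(Q,Q),
\]
and on each new cell $P'_\tau S'_\tau$ has squared norm $O(\ell h)$. In each
new cell the operators
\[
 D_\tau=a'\iota P_\tau\iota^*a'^*,\qquad G_\tau=a'\iota P'_\tau\iota^*a'^*,
\]
acting on the range of $a'$, satisfy the hypotheses of
Lemma~\ref{lem-count}. Indeed, the sum of the $D_\tau$ over a narrow set is
at most $\nu$.

In each new cell choose a maximal projection $\Theta_0$ satisfying
\eqref{dense}. By the lemma, $\Theta_0a'\iota P'S'$ is a piece in which
$Nh^3$ has grown by a factor $O(\kappa^{C_1})=O(H^{C_1\eps})$.

Let $\Theta$ be the complement of $\Theta_0$ in the range of $a'$. Condition
\eqref{dense} is preserved by orthogonal sums, so it fails for every nonzero
subprojection of $\Theta$. Let $P''_\tau\le P'_\tau$ project onto the right
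singular vectors of $\Theta a'\iota P'_\tau$ whose squared singular values
exceed $\Gamma^{-1/8}\alpha$. In the piece $\Theta a'\iota(P'-P'')S'$, the
bound $\alpha$ drops to $\Gamma^{-1/8}\alpha$. The failure of \eqref{dense}
gives
\[
 \|\Theta a'\iota P''\|_{\Sc^2}^2\le\Gamma^{-1/8}\zeta\rank\Theta .
\]
So there is $\Theta_1\le\Theta$, of at most half the rank, such that in the
piece $(\Theta-\Theta_1)a'\iota P''S'$ the bound $\zeta$ drops to
$2\Gamma^{-1/8}\zeta$. Repeat with $\Theta_1,P''$ in place of $\Theta,P'$.
Condition \eqref{dense} still fails, because the $G_\tau$ have decreased.
After $O(\log R)$ repetitions nothing remains. In each of these pieces
$\alpha$ or $\zeta$ has dropped, and $Nh^3$ has grown by a factor $O(H^3)$.

\emph{Step 5: conclusion.}
Along a chain of successive pieces $\zeta$ and $\nu$ never increase, and
$\alpha$ increases only when $\nu$ drops. As long as the chain continues, all
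three lie between $K^{-2}$ and $K^{O(1)}$. Each drop is by a factor at least
$\Gamma^{1/10}=K^{\eps^3/10}$. Hence the number of drops in a chain is
bounded in terms of $\eps$ alone, and every piece of generation $j$ has
\[
 Nh^3\le K^{O(1)}(rH^j)^{C_1\eps}|S| .
\]
Therefore $|S_1|\le K^{O(1)}|S|$ in Rule 2, and the Schatten norms in Rule 1
obey the bound in \eqref{claim}. Chains have bounded length, and each rule
creates $O(\log^2R)$ terms. Adding the $R^{o(1)}$ final terms proves
\eqref{claim}. \qed

\subsection{Iteration}
From now on $w$ is a weight on $\R^3$ with $0\le w\le1$, supported in
$B(0,R)$, such that $w\,dz$ satisfies \eqref{frost}. For a level $L$ put
\[
 \cW_L(c)=\sum_{b\text{ of level }L}\int w_{\tau(b)}^{2/3}|Ec_b|^2 .
\]
Then $\int w|Ec|^2\lessapprox\cW_1(c)$. If $\tau$ has side $1/L$, then
$w_\tau\lessapprox1/L$. For $L<R^{1/2}$ we rescale $\tau=\tau(b)$ to the unit
square and apply Proposition~\ref{prop-bn} to $w_\tau\one_b$. Boxes with the
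same square have overlap $\lessapprox1$, so
\begin{equation}\label{step}
 \cW_L(c)\le K^{C\eps}\cW_{KL}(c)+\sum_b\|Z_bc_b\|^2,\qquad
 \|Z_b\|_{\Sc^6}^6\le R^{C\eps}L^2\int_bw_\tau^2 .
\end{equation}
The last quantity is at most $R^{C\eps}Lw(b)$. At the last level,
\[
 \cW_{R^{1/2}}(c)\lessapprox\sum_bR^{-1/3}w(b)^{2/3}\|c_b\|^2 .
\]
Always $w(b)\lessapprox R^2/L$. Given $\eta\le1$, call a packet \emph{poor at
level $L$} if its box of level $L$ has $w(b)\le\eta R^2/L$. Iterating
\eqref{step} gives $\cW_L(c)\le R^{2/3+C\eps}\|c\|^2$ in general, and
\begin{equation}\label{poor}
 \cW_L(c)\le\eta^{1/3}R^{2/3+C\eps}\|c\|^2
\end{equation}
if the packets in $c$ are poor at all levels $\ge L$.

Suppose that $c$ lives over one square $\tau$ of side $1/L$. Then $|Ec|$ is
locally constant on the tubes that define $w_\tau$, and
$w_\tau\lessapprox L^{-1/3}w_\tau^{2/3}$. Hence
\begin{equation}\label{cap}
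 \int w|Ec|^2\le L^{-1/3}R^{2/3+C\eps}\|c\|^2 .
\end{equation}
Passing to the nearest level extends this to all $1\le L\le R^{1/2}$.

\section{Frequencies in a few strips}\label{sec-strip}

Let $\eta\le R^{-C_0\eps}$, where $C_0$ is a large absolute constant. We call
an operator \emph{$\eta$-good} if it is a sum $T'+T''$ with
\[
 \|T'\|\lesssim\eta^{1/7}R^{2/3},\qquad
 \|T''\|_{\Sc^2}\lesssim\eta^{-C}R^{2/3}.
\]
Boundedly many $\eta$-good operators have an $\eta$-good sum with the same
$C$. A sum of $\eta^{-m}$ operators that are $\eta^{7m+1}$-good is
$\eta$-good, with a larger $C$. All our operators have Hilbert--Schmidt norm
at most $R^C$. In proving that they are good we may therefore assume
$\eta\ge R^{-c}$, for any small absolute $c>0$.

Let $I_1,I_2$ be dyadic squares of the same side, at least $\eta$, whose
distance is at least $50$ times their side. Let $\T_j$ be any set of packets
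over $I_j$, let $E_j$ be the restriction of $E$ to $\ell^2(\T_j)$, and put
\begin{equation}\label{T}
 T=E_1^*wE_2 .
\end{equation}
Note that $\|T\|\le\|w^{1/2}E_1\|\,\|w^{1/2}E_2\|$, and that each factor is
at most $R^{1/3+C\eps}$.

\begin{prop}\label{prop-strip}
Let $L_*<R^{1/2}$ be a level. Suppose that the packets of $\T_1$ are poor at
all levels above $L_*$, and that their frequencies lie in a union of
$\eta^{-C}$ strips of width $1/L_*$. Then $T$ is $\eta$-good.
\end{prop}

\begin{proof}
We first improve \eqref{step} at the levels $L\le L_*$. Fix a strip, with
unit direction $e$, and consider the squares $\tau$ of side $1/L$ that meet
it. We may take $w_\tau=w*\phi_\tau$, where $\phi_\tau\ge0$ and
$\widehat{\phi_\tau}$ is supported in
\[
 \{(y,\omega):|y|\le L^{-1},\ |\omega+2\xi_\tau\cdot y|\le L^{-2}\}.
\]
Let $\widetilde w_\tau$ be a smooth average of $w_\tau$ in the direction
$(e,0)$ at scale $KL$. Put $v_\tau=w_\tau\one_{\{w_\tau>2\widetilde
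w_\tau\}}$. Then $w_\tau\le2\widetilde w_\tau+v_\tau$ and
$v_\tau\le2|w_\tau-\widetilde w_\tau|$.

The weight $\widetilde w_\tau$ produces no error term. Indeed, group the
subsquares of side $1/(KL)$ by the $e$-coordinates of their centres. By local
$L^2$ orthogonality on lines parallel to $e$, the groups may be treated
separately. Each group lies along a line, so the rescaled
Lemma~\ref{lem-dec} applies to it. To $v_\tau\one_b$ we apply
Proposition~\ref{prop-bn}. Thus \eqref{step} holds with $v_\tau$ in place of
$w_\tau$ in the bound for $Z_b$.

A given $(y,\omega)$ belongs to $O(1+(L|y\cdot e|)^{-1})$ of the supports
above. The multiplier taking $w_\tau$ to $w_\tau-\widetilde w_\tau$ is
$O(\min\{1,KL|y\cdot e|\})$. By Plancherel's theorem and \eqref{frost},
\[
 \sum_\tau\|v_\tau\|_2^2\lessapprox K\int_{|(y,\omega)|\lesssim1/L}
 |\widehat w|^2\lesssim KR^2/L .
\]
Summing over the strips gives $\sum_b\|Z_b\|_{\Sc^6}^6\le\eta^{-C}LR^2$,
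where $b$ runs over the boxes of level $L$ that meet $\T_1$.

Restrict $Z_b$ to $\ell^2(b\cap\T_1)$, and let $V_b$ be spanned by its right
singular vectors with squared singular value above $\eta^{1/3}R^{2/3}$. Then
$\dim V_L\le\eta^{-C}L$. Define $\Pi_L$, for $L\le L_*$, by \eqref{nest}. If
$c$ is orthogonal to all $V_L$, then the improved \eqref{step} and
\eqref{poor} give $\int w|Ec|^2\le\eta^{1/3}R^{2/3+C\eps}\|c\|^2$. Hence
$\|(I-\sum\Pi_L)T\|\le\eta^{1/7}R^{2/3}$.

It remains to bound $\Pi_LT$. Cover a box $b$ of level $L$ over $I_1$ by
cubes of side $R/L$. A packet over $I_2$ meets $\lessapprox\eta^{-1}$ of
them. Applying \eqref{dz} on each cube gives
$\|\one_bw^{1/2}E_2\|^2\lessapprox\eta^{-1}(R/L)^{2/3}$. Together with
\eqref{cap}, this shows that a unit vector $\varphi$ supported in $b$ has
\[
 \|T^*\varphi\|^2\le\eta^{-2}L^{-1/3}R^{2/3}(R/L)^{2/3}=\eta^{-2}R^{4/3}/L .
\]
Summing over a basis of the range of $\Pi_L$ gives
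$\|\Pi_LT\|_{\Sc^2}^2\le\eta^{-C}R^{4/3}$.
\end{proof}

\section{One space dimension}\label{sec-one}

In this section $d=1$.

\begin{prop}\label{prop-one}
Let $0\le v\le1$ be supported in a disc of radius $O(R)$ about the origin,
with $v(B(z,r))\le r$ for $1\le r\le R^{1/2}$. Let $|g|\le v$, and let
$E_1,E_2$ be the restrictions of $E$ to two bounded intervals at distance at
least $\eta$. Then $T_g=E_1^*gE_2$ is $\eta$-good.
\end{prop}

\begin{proof}
\emph{Step 1: norm bounds.} Lemma~\ref{lem-dec} with $L=R^{1/2}$ gives
\begin{equation}\label{onenorm}
 \int v|Ec|^2\lessapprox\sup_{T}v(T)^{2/3}\|c\|^2\lessapprox R^{2/3}\|c\|^2,
\end{equation}
where $T$ runs over the tubes of the packets in $c$. We claim that
\begin{equation}\label{mass}
 \|g\|_1\lesssim\eta^6R^{3/2}\quad\Longrightarrow\quad
 \|T_g\|\lessapprox\eta^{2/3}R^{2/3}.
\end{equation}
Successively remove tubes of the first family that carry remaining
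$|g|$-mass at least $\eta^3R$. This happens $O(\eta^3R^{1/2})$ times. A tube
of the second family meets each removed tube in mass
$\lessapprox\eta^{-1}R^{1/2}$. So on both the removed and the remaining part,
all tubes of one family have mass $\lessapprox\eta^2R$. Now \eqref{onenorm}
gives \eqref{mass}.

Sorting dyadic squares by mass, from the smallest level to the largest, we
split $v$ into $R^{o(1)}$ parts and a negligible remainder. We may thus
assume that, for each level $L$, every dyadic $L$-square of positive mass has
mass $\sim d_LL^2$.

\emph{Step 2: high and low frequencies.} Let $\phi\ge0$ be a Schwartz
function on $\R^2$ with integral one, $\phi\gtrsim1$ on the unit disc, and
$\widehat\phi$ supported in the unit disc. Put $\phi_L=L^{-2}\phi(\cdot/L)$.
On the packets of either family let $B_L=E^*(v*\phi_L)E$, and let $M_L$ be
its block diagonal part for the boxes of level $L$. Each box interacts with
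$\lessapprox1$ others, so $B_L\lessapprox M_L$. Also
$M_{R^{1/2}}\lessapprox R^{1/2}$.

For a function $G$, a change of variables in the frequency kernel gives
\[
 \|E^*GE\|_{\Sc^2}^2\lesssim\int_{|\omega|\lesssim|y|}
 |\widehat G(y,\omega)|^2\,|y|^{-1}\,dy\,d\omega .
\]
For $G=v*(\phi_L-\phi_{KL})$ this is $\lesssim KLd_LR^{3/2}$. For
$L<R^{1/2}$ let $O_L$ be the block diagonal part of $B_L-B_{KL}$ for the
boxes of level $L$. Let $V_L$ be its spectral subspace for eigenvalues above
$R^{1/2}$. Then
\[
 \dim V_L\lesssim KLd_LR^{1/2},\qquad M_L\le O_L+R^{o(1)}M_{KL}.
\]
Define $\Pi_L$ by \eqref{nest}. By downward induction on the level, a vector
$c$ in the range of $\Pi_L$ satisfies
\begin{equation}\label{low}
 \langle B_{KL}c,c\rangle\lessapprox R^{1/2}\|c\|^2 .
\end{equation}
On the range of $I-\sum\Pi_L$ we get \eqref{low} with $L=1$. There
$\int v|Ec|^2\le K^{O(1)}R^{1/2}\|c\|^2$, so this range contributes only to
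the part of small norm.

\emph{Step 3: dense levels.} Let $q$ be an $L$-square of positive mass. The
kernel of $EE^*$, with a smooth frequency cutoff, is $O((1+|z|)^{-1/2})$.
Hence
\[
 \|\one_qv^{1/2}E\|^4\lesssim\iint_{q\times q}
 \frac{v(z)v(z')}{1+|z-z'|}\,dz\,dz'\lessapprox d_LL^2 .
\]
On $q$, the wave $Ec$ is determined up to tails by its values on an interval
of length $\lessapprox L$ at any time in the range of $q$. Averaging over
these times gives
$\int_qv|Ec|^2\lessapprox d_L^{1/2}\int_{q^*}|Ec|^2$, where $q^*$ is a dilate
of $q$. Summing in $q$, we obtain
\[
 \int v|Ec|^2\le K^{O(1)}d_L^{-1/2}\langle B_{KL}c,c\rangle .
\]
If $d_L>\eta^{-2}R^{-1/3}$, then \eqref{low} gives
$\|v^{1/2}E\Pi_L\|^2\le K^{O(1)}\eta R^{2/3}$. These levels also contribute
only to the part of small norm.

\emph{Step 4: the other levels.} Choose an orthonormal basis $(\varphi)$ of
the range of $\Pi_L$ adapted to the boxes, and put $k_L=\sum|E\varphi|^2$.
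Each $|E\varphi|$ is locally constant at scale $L$, so \eqref{low} gives
$\int v|E\varphi|^2\le K^{O(1)}R^{1/2}$. Since $d_L\le\eta^{-2}R^{-1/3}$,
\begin{equation}\label{kL}
 \int vk_L\le\eta^{-3}LR^{2/3}.
\end{equation}
The set where $k_L>\eta^{-9}LR^{-5/6}$, for some such level and either
family, has $v$-mass $O(\eta^6R^{3/2})$. By \eqref{mass} we may assume that
$g$ vanishes on it.

Use primes for the second family, and let $L\le L'$; the other case is
symmetric. Cut the box of each $\varphi'$ into parts $p$ of length $R/L$.
Then $v(p)\lessapprox R^{3/2}/(LL')$, and the box of each $\varphi$ meets
$\lessapprox\eta^{-1}$ parts. By the Cauchy--Schwarz inequality and
\eqref{kL},
\begin{align*}
 \|\Pi_LT_g\Pi'_{L'}\|_{\Sc^2}^2
 &\lessapprox\eta^{-1}\sum_{\varphi'}\sum_p\int_p|g|k_L\int_pv|E\varphi'|^2\\
 &\lessapprox\eta^{-13}\,LR^{-5/6}\,\frac{R^{3/2}}{LL'}\,L'R^{2/3}
 =\eta^{-13}R^{4/3}.\qedhere
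\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm-eig}}\label{sec-proof}

We return to $d=2$ and to the operator $T$ in \eqref{T}.

\subsection{A hairbrush decomposition}
Fix a level $L\ge\eta^{-28}$, and let $\varrho=R^{1+o(1)}/L$ be the width of
its boxes. A \emph{slab} is the $C\varrho$-neighbourhood of a plane parallel
to $(2\xi,1)$ and $(2\xi',1)$ for some $\xi\in I_1$, $\xi'\in I_2$.
Successively removing slabs of large mass, we write
\begin{equation}\label{slabs}
 w=\sum_\Sigma w_\Sigma+w'.
\end{equation}
There are at most $\eta^{-30}$ slabs $\Sigma$, each $w_\Sigma$ is supported
in $\Sigma$, and $w'$ gives mass less than $\eta^{30}R^2$ to every slab. Call
a box of level $L$ over $I_1$ \emph{rich} if $w'(b)>\eta R^2/L$.

\begin{lem}\label{lem-hair}
We can write $w'=w_{\rm lo}+w_{\rm hi}$ so that the following hold.
\begin{enumerate}
\item If $c$ is supported in the rich boxes, then
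$\int w_{\rm lo}|Ec|^2\le\eta R^{2/3+C\eps}\|c\|^2$.
\item Every packet over $I_2$ is poor for $w_{\rm hi}$ at all levels $\ge L$.
\end{enumerate}
\end{lem}

\begin{proof}
Tile space-time by $\varrho$-cubes and frequency space by dyadic squares of
side $\theta_0\sim\eta^{27}$. Call a cube high if the rich boxes meeting it
lie over more than $\eta^{-8}$ of these squares. Let $w_{\rm hi}$ be the
restriction of $w'$ to the high cubes. Then (1) follows from the
Cauchy--Schwarz inequality and \eqref{cap}, since
$\eta^{-8}\theta_0^{1/3}\sim\eta$.

Let $b_0$ be a box of level $L$ over $I_2$, and suppose that it meets $n$
high cubes. We show that $n\lessapprox\eta^2L$. This implies (2), because a
box of level $L'\ge L$ has mass $\lessapprox R^2/(LL')$ in each cube.

Select $\gtrsim\eta n$ of these cubes with times separated by
$C\varrho/\eta$. At each attach $\sim\eta^{-8}$ rich boxes lying over
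different $\theta_0$-squares. All the attached boxes are distinct. Delete
from each the part within $\eta^3R$ of the axis of $b_0$; it keeps mass at
least $\eta R^2/(2L)$. Distribute the boxes among slabs whose central planes
contain that axis and are separated by angles $\varrho/R$. At distance
$\eta^3R$ or more from the axis these slabs have overlap $O(\eta^{-3})$.

Consider a slab with $m$ boxes, and fix one of them, $b$. We use C\'ordoba's
argument \cite{Cor}. Suppose that $b'$ meets $b$ at an angle $\sim\theta$,
with $\theta=1/L$ if the angle is smaller. Then
$w'(b\cap b')\lessapprox\theta^{-1}R^2/L^2$. Also the attachment times of $b$
and $b'$ differ by $\lessapprox\theta R/\eta$, which leaves
$\lessapprox\theta L$ choices of cube. For $\theta\le\theta_0$ each cube
supplies $O(1)$ such $b'$. Therefore
\[
 \sum_{b'}w'(b\cap b')\lessapprox(L+m/\theta_0)R^2/L^2 .
\]
By the Cauchy--Schwarz inequality, the union of the $m$ shortened boxes has
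mass
\[
 \gtrapprox\frac{\eta^2mR^2/L}{1+m/(L\theta_0)} .
\]
If $m\ge L\theta_0$, this exceeds $\eta^{30}R^2$, which is impossible. Hence
the mass is $\gtrapprox\eta^2mR^2/L$. Summing over the slabs gives
$\eta^2(\eta^{-7}n)R^2/L\lessapprox\eta^{-3}R^2$, so
$n\lessapprox\eta^2L$.
\end{proof}

\subsection{Induction on the level}

\begin{prop}\label{prop-good}
The operator $T$ in \eqref{T} is $\eta$-good.
\end{prop}

\begin{proof}
For $L<R^{1/2}$ let $\mathcal H(L)$ be the following statement, for all
choices of $\eta,w,\T_1,\T_2$: if the packets in one of $\T_1,\T_2$ are poor
at all levels above $L$, then $T$ is $\eta$-good. The statement
$\mathcal H(1/K)$ follows from \eqref{poor}. Assume $\mathcal H(L/K)$. By
taking adjoints, let $\T_1$ be the poor family. If $L<\eta^{-28}$, then
Proposition~\ref{prop-strip} applies directly. Otherwise use \eqref{slabs}.

For the weight $w'$, the packets of $\T_1$ outside the rich boxes are covered
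by $\mathcal H(L/K)$. For those in the rich boxes we use
Lemma~\ref{lem-hair}. The part with $w_{\rm lo}$ has small norm, and the part
with $w_{\rm hi}$ is covered by $\mathcal H(L/K)$, applied to $\T_2$.

For the weight $\sum w_\Sigma$, the packets of $\T_1$ that are poor at level
$L$ are again covered by $\mathcal H(L/K)$. Any other packet lies in a box
with mass at least $\eta^{31}R^2/L$ in one slab. By \eqref{frost}, this box
makes an angle $\lessapprox\eta^{-31}/L$ with the slab. The frequencies of
these packets therefore lie in $\eta^{-C}$ strips of width $1/L$, and
Proposition~\ref{prop-strip} applies. This proves $\mathcal H(L)$. We used
$\mathcal H(L/K)$ three times, with the same $\eta$, so the exponent $C$ does
not grow during the induction.

Now take $L=R^{1/2}$ and arbitrary $\T_1,\T_2$. The weight $w'$ is treated as
before. It remains to show that the part of $T$ with a single weight
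$w_\Sigma$ is $\eta_1$-good, where $\eta_1=\eta^{211}$. A packet making an
angle greater than $\eta_1^{-2}R^{-1/2}$ with $\Sigma$ is poor for $w_\Sigma$
at level $R^{1/2}$, with parameter $\eta_1$. Such packets, in either family,
are covered by $\mathcal H(R^{1/2}/K)$.

For the other packets, apply a rotation, a Galilean transformation and a
translation. Then $\Sigma=\{|x_1|\lessapprox R^{1/2}\}$, and the frequencies
satisfy $|\xi_1|\lesssim\eta_1^{-2}R^{-1/2}$. By the definition of a slab,
the two families are separated in $\xi_2$ by at least $\eta$. Expand
$e^{i(x_1\xi_1-t\xi_1^2)}$, times a smooth cutoff, in a Fourier series in
$\xi_1$. Only $\eta_1^{-C}$ terms are not negligible. On $\Sigma$ this gives
\[
 Ef(x,t)=\sum_{|m|\le\eta_1^{-C}}\psi_m(x_1,t)\,Ef_m(x_2,t),\qquad
 |\psi_m|\le\eta_1^{-C}R^{-1/4},
\]
where $f\mapsto f_m\in L^2(\R)$ is a linear contraction. Our operator is
thus a sum of $\eta_1^{-C}$ operators $T_g$ in one space dimension, composed
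with bounded maps, where
\[
 |g|\le\eta_1^{-C}v,\qquad v(x_2,t)=R^{-1/2}\int w_\Sigma\,dx_1 .
\]
By \eqref{frost}, $v$ satisfies the hypotheses of Proposition~\ref{prop-one}
up to a factor $R^{o(1)}$. That proposition, with a sufficiently high
absolute power of $\eta_1$ in place of $\eta$, finishes the proof.
\end{proof}

\subsection{Counting the eigenvalues}
Let $\phi\ge0$ be a bump function of integral one, with support so small that
$|\widehat\phi|\ge1/2$ on the part of the paraboloid in use. Then
$Ef=(E\widetilde f)*\phi$, where $f\mapsto\widetilde f$ is a bounded
multiplier. Hence $|Ef|^2\le|E\widetilde f|^2*\phi$. It therefore suffices to
treat $B=E^*wE$ for a weight $w$ as above.

Let $\Lambda\ge R^{C_0\eps}$. Divide frequency space into dyadic squares of
side $\sim\Lambda^{-6}$. By \eqref{cap}, the pairs of squares closer than
$50$ times their side contribute to $B$ an operator of norm
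$O(R^{2/3}/\Lambda)$. There are $O(\Lambda^{24})$ other pairs, and we apply
Proposition~\ref{prop-good} to each with $\eta=\Lambda^{-200}$. Thus
\[
 B=B'+B'',\qquad \|B'\|\lesssim R^{2/3}/\Lambda,\qquad
 \|B''\|_{\Sc^2}\lesssim\Lambda^{C_2}R^{2/3},
\]
with an absolute $C_2$. If $\Lambda^6>R^{1/2}$, this holds trivially with
$B'=0$. Consequently the $m$th eigenvalue of $B$ is
$O(R^{2/3}(\Lambda^{-1}+\Lambda^{C_2}m^{-1/2}))$. Put $c_0=1/(2C_2+2)$. If
$m^{c_0}\ge R^{C_0\eps}$, choose $\Lambda=m^{c_0}$; otherwise use \eqref{dz}.
Since $\eps$ is arbitrary, this proves the eigenvalue bound. The orthonormal
estimate follows from H\"older's inequality in Schatten classes, as in the
duality principle of \cite{FS}. \qed

\section{Densities and almost everywhere convergence}\label{sec-dens}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Fix $p>\max\{1,1/c_0\}$ and put $\beta_0=(2p)'$. Let $P_R$ be a smooth
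Littlewood--Paley projection to $R/2\le|\xi|\le2R$, with symbol
$\chi(\xi/R)$, and let $t:B(0,1)\to[0,1]$ be measurable. For a finite rank
operator $\gamma$, let $\mathcal R\gamma(x)$ be the value at $(x,x)$ of the
kernel of $e^{it\Delta}P_R\gamma P_Re^{-it\Delta}$ at time $t=t(x)$. We claim
that
\begin{equation}\label{L1}
 \|\mathcal R\gamma\|_{L^1(B(0,1))}\lesssim
 R^{2/3+\eps}\|\gamma\|_{\Sc^{p'}} .
\end{equation}

Put $\vartheta(y)=R^2t(y/R)$, and let $\mathcal Ag(y)=E(\chi g)(y,\vartheta(y))$
for $|y|\le R$. By rescaling and duality, it suffices to show
$\|\mathcal A\mathcal A^*\|_{\Sc^p}\lesssim R^{2/3+\eps}$. We localize in
time, following Lee \cite{Lee}. Partition $B(0,R)$ according to the integer
part of $\vartheta/R$. Waves have speed at least one, so the kernel of
$\mathcal A\mathcal A^*$ is negligible when
$|\vartheta(y)-\vartheta(y')|\ge10R$. It is therefore enough to bound the
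block diagonal part. This part is unchanged when $\vartheta$ is reduced
modulo $R$, and taking block diagonal parts does not increase Schatten norms.
After the reduction, the image of Lebesgue measure under
$y\mapsto(y,\vartheta(y))$ is supported in $B(0,2R)$ and satisfies
\eqref{frost} up to a constant. Now Theorem~\ref{thm-eig} gives \eqref{L1}.

By \eqref{dgl} and the triangle inequality, $\mathcal R$ also maps $\Sc^1$ to
$L^{3/2}(B(0,1))$ with norm $O(R^{2/3+\eps})$. Interpolation at the midpoint
gives the same bound from $\Sc^{\beta_0}$ to $L^{6/5}(B(0,1))$, uniformly in
the function $t(x)$.

Let $(f_j)$ be orthonormal in $H^s$, and consider the $\ell^2$-valued function
$F_R=(n_j^{1/2}e^{it\Delta}P_Rf_j)_j$. The family $(\langle D\rangle^sf_j)$ is
orthonormal in $L^2$, and $\langle D\rangle^{-s}$ has norm $O(R^{-s})$ on the
frequencies in question. The ideal property and monotone convergence give
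\[
 \Big\|\sup_{0\le t\le1}\|F_R(t,\cdot)\|_{\ell^2}\Big\|_{L^{12/5}(B(0,1))}
 \lesssim R^{1/3-s+\eps}\|n\|_{\ell^{\beta_0}}^{1/2}.
\]
The low frequency part is bounded by Bessel's inequality. For $s>1/3$ we may
sum over dyadic $R$, which proves \eqref{max}.

Bessel's inequality also shows that each dyadic part is a continuous
$\ell^2$-valued function of $(t,x)$. For almost every $x$ the dyadic series
converges uniformly in $t\in[0,1]$; its sum is the representative of
$(n_j^{1/2}e^{it\Delta}f_j(x))_j$ that we use. Its squared norm $\rho(t,x)$
is therefore continuous in $t$. Translating the unit disc completes the
proof.
\end{proof}

We finally state the result for density matrices. Let $\gamma_0$ be
self-adjoint with
$\langle D\rangle^s\gamma_0\langle D\rangle^s\in\Sc^{\beta}$. Diagonalizing
the latter operator gives $\gamma_0=\sum n_j|f_j\rangle\langle f_j|$, with
$(f_j)$ orthonormal in $H^s$ and real $n\in\ell^\beta$. The density of
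$\gamma(t)=e^{it\Delta}\gamma_0e^{-it\Delta}$ is
$\rho_{\gamma(t)}=\sum n_j|e^{it\Delta}f_j|^2$. Applying
Theorem~\ref{thm-max} to the positive and negative parts of $n$ gives the
following.

\begin{cor}
Let $d=2$, $s>1/3$ and $1\le\beta\le\beta_0$. For every such $\gamma_0$,
$\lim_{t\downarrow0}\rho_{\gamma(t)}(x)=\rho_{\gamma_0}(x)$ for almost every
$x\in\R^2$.
\end{cor}

\end{document}
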